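\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\bs}{\boldsymbol}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Trajectories of a Relativistic Particle\\ and Gravitational Radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

PACS Numbers 03.65.Ta, 03.30.+p, 04.60.-m
\vskip0.1in
\begin{abstract}
A relativistic quantum system has a trajectory observable if and only if its mass spectrum is absolutely continuous. For a particle accompanied by gravitons we construct covariant position and momentum operators that commute at all times while the energy stays positive. We also find the sharp lower bound on the width of any trajectory at a given energy.
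\end{abstract}

\section{Introduction}

This paper determines when a relativistic quantum system has trajectories, and how thin they can be. Ghose \cite{ghose} proposed that a particle coupled to gravitoelectromagnetism (GEM) has a position and a momentum that commute, and hence trajectories. His argument is confined to weak fields and to commutators at one time, and he asked what survives in full general relativity. We work with the asymptotic energy-momentum and the incoming radiation, whose definitions need no weak-field expansion.

There are four results. Trajectories exist exactly when the mass spectrum is absolutely continuous (Theorem 1), so that a particle alone has none and a particle with gravitons does. With two or more gravitons there are explicit positions and momenta that commute at all times (Theorem 2). For a slow particle they measure its own position and momentum with the least possible noise (Theorem 3). Finally, the root mean square width of any trajectory is at least $\pi\hbar/(c\sqrt{\bar M^2-m^2})$, where $\bar M$ is the mass of the mean four-momentum and $m$ the lowest mass, and our construction approaches this value (Theorem 4). As in \cite{ghose}, the classical theory is treated first because it supplies the formulas.

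\section{Gravitoelectromagnetism and Gravitational Radiation}

We begin with the earlier work and the notation. In a weak field the time-time and time-space components of the metric act as GEM potentials $A_g$ \cite{mashhoon}. Ghose gives them conjugate momenta $\pi_g$ and defines
\beq
\pi_\mu=p_\mu-\frac{2m}{c}A_{g\mu},\qquad \cQ_\mu=q_\mu-\frac{c}{2m}\pi_{g\mu}. \label{ghose}
\eeq
The contributions of the particle and the field to $[\cQ_\mu,\pi_\nu]$ then cancel. Three difficulties remain. The potentials depend on the gauge. The commutator $[\pi_\mu,\pi_\nu]$ is proportional to the field strength, so that the complete set of joint eigenstates used in \cite{ghose} does not exist in general. And a trajectory requires a joint distribution for positions at {\it different} times.

Gauge invariance can be restored by gravitational dressing, as Donnelly and Giddings showed in perturbation theory \cite{dg}. Commutation at different times was obtained by Tsang and Caves \cite{tc} and by Polzik and Hammerer \cite{ph}. Their theory is non-relativistic and uses a reference system of negative mass, whose Hamiltonian, taken exactly, is unbounded below. That is not available for an isolated gravitating system, whose asymptotic Poincar\'e generators \cite{rt} obey the positive energy theorem \cite{witten}.

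On the relativistic side, Doplicher, Regge and Singer \cite{drs} introduced a representation of the Poincar\'e group on the space of timelike lines. Castrigiano \cite{cas} restricted it to subspaces of positive energy to obtain causal localization for mass spectra of positive Lebesgue measure. Toller \cite{toller} classified the covariant observables of a space-time {\it event}, and showed that they require an absolutely continuous energy-momentum spectrum (see also \cite{fl}). Jaekel and Reynaud \cite{jr} defined the position of an event from two massless quanta. We shall use ideas from all of these.

From now on $\hbar=c=1$ and the signature is $(+,-,-,-)$. Translations act by $U(a)=e^{ia\cdot P}$, and `positive energy' means that the spectrum of $P$ lies in the closure of the open forward cone $V_+$. Hilbert spaces are separable and representations are strongly continuous. We write $\Hy$ for the hyperboloid of future unit vectors, with its invariant measure, and
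\[
V_m=\{P\in V_+:\ P\cdot P>m^2\}.
\]
For $u\in\Hy$ let $L_u\in SL(2,\mathbb C)$ be the pure boost from rest to $u$. The Wigner rotation is $\Theta(A,u)=L_u^{-1}AL_{A^{-1}u}$.

The radiative modes of the nonlinear gravitational field at null infinity can be quantized exactly \cite{ashtekar}. In the Fock representation they give the Fock space $\mathcal F$ of gravitons of helicity $\pm2$. The incoming states of a spinless particle of physical mass $m>0$ and the radiation form the space $\cH_m\otimes\mathcal F$, where $\cH_m$ is Wigner's one-particle space. Theorems 2 and 3 are statements about this space. If an interacting theory has a wave operator, that is, an isometry intertwining this representation with its own, they carry over to its scattering states. We do not prove that such a theory exists. Theorems 1 and 4 do not use this model of the states.

Let $\mathcal F_{\ge2}$ be the subspace with at least two gravitons. Their total momentum $K$ is almost surely timelike, and we put $\kappa=\sqrt{K\cdot K}$ and $\hat K=K/\kappa$. Dilatations also act unitarily on $\mathcal F_{\ge2}$, and $V_+$ is a single orbit of the Lorentz transformations and dilatations, with stabilizer $SU(2)$. By Mackey's theorem \cite{mackey}, a representation whose momentum spectrum is carried by one orbit is induced from the stabilizer. There is therefore a unitary representation $D$ of $SU(2)$ on a space $\cS$ such that
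\beq
\cH_2:=\cH_m\otimes\mathcal F_{\ge2}=L^2\Big(m\Hy\times V_+,\ \frac{d^3p}{p^0}\,d^4K;\ \cS\Big),
\eeq
\beq
(U(a,A)\psi)(p,K)=e^{ia\cdot(p+K)}D(\Theta(A,\hat K))\,\psi(A^{-1}p,A^{-1}K). \label{rep}
\eeq
This is all that we need to know about gravitons.

\section{Classical Theory}

Consider a mechanical model in which the radiation consists of two null rays of total momentum $K$ that cross at an event $Y$. Let $p$ be the momentum of the particle and $q$ a point on its world line. The canonical one-form is
\beq
\theta=q\cdot dp+Y\cdot dK .
\eeq
Since $p\cdot dp=0$, we may slide $q$ along the world line. We choose it so that $r=Y-q$ satisfies $r\cdot K=0$.

Fix a momentum scale $\lambda>0$ and define
\beq
P=p+K,\qquad u=\frac{P+\lambda\hat K}{\sqrt{(P+\lambda\hat K)\cdot(P+\lambda\hat K)}},\qquad \Pi=mu. \label{map}
\eeq
{\it The map $\Phi:(p,K)\mapsto(u,P)$ is a Lorentz covariant diffeomorphism of $m\Hy\times V_+$ onto $\Hy\times V_m$.} To see this, fix $P\in V_m$ of mass $M$ and go to its rest frame. There
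\[
K^0=M-\sqrt{m^2+{\bf K}^2},\qquad \kappa^2=M^2+m^2-2M\sqrt{m^2+{\bf K}^2},
\]
and the condition $K\in V_+$ is $|{\bf K}|<(M^2-m^2)/2M$. The velocity belonging to $u$ is
\beq
{\bf v}=\frac{{\bf u}}{u^0}=\frac{\lambda{\bf K}}{M\kappa+\lambda K^0}.
\eeq
The denominator is a smooth, positive, decreasing function of ${\bf K}^2$, so $|{\bf v}|$ has a strictly positive derivative in $|{\bf K}|$. At the edge of the ball $\kappa\to0$ and $K^0\to|{\bf K}|$, so $|{\bf v}|\to1$. Thus ${\bf K}\mapsto{\bf v}$ is a diffeomorphism onto the open unit ball, and it depends smoothly on $P$. This proves the statement.

In the new variables $\theta=x\cdot dP+\beta\cdot du$ for some $x$ and $\beta$. To find $x$, vary $P$ at fixed $u$. Then $dP+\lambda\,d\hat K$ is parallel to $u$, and $\hat K\cdot d\hat K=0$, which gives
\[
\lambda\,d\hat K=-dP+u\,\frac{\hat K\cdot dP}{\hat K\cdot u}.
\]
Inserting this in $\theta=q\cdot dP+\kappa\,r\cdot d\hat K$ we get
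\beq
x=q-\frac{\kappa}{\lambda}\Big(r-\frac{r\cdot u}{\hat K\cdot u}\,\hat K\Big). \label{x}
\eeq
The variables $x$ and $u$ belong to one canonical coordinate system, in which they are conjugate to $P$ and $\beta$ respectively. All their mutual Poisson brackets therefore vanish. The line through $x$ with direction $u$ is
\beq
\bs\cQ(t)={\bf x}+(t-x^0){\bf v}, \label{line}
\eeq
and with $\{x^i,P^j\}=\delta^{ij}$, $\{x^0,P^0\}=-1$ we have
\beq
\{\cQ^i(t),\cQ^j(s)\}=\{\cQ^i(t),\Pi^\mu\}=\{\Pi^\mu,\Pi^\nu\}=0,\qquad \{\bs\cQ(t),P^0\}={\bf v}.
\eeq

Eqns.~(\ref{map}) and (\ref{x}) have the same structure as (\ref{ghose}). The four-velocity $\hat K$ of the radiation takes the place of the potential $A_g$, and its mass dipole $\kappa r$ about the particle takes the place of $\pi_g$. Both are built from asymptotic data, and the brackets now vanish for all components and all times.

\section{Quantum Theory}

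We describe observables by normalized positive operator valued measures (POVMs). A {\it position observable} is a POVM $\sQ$ on $\R^3$ that is covariant under spatial translations. Its time translates $\sQ_t$ are defined by
\beq
U(a)\sQ(B)U(a)^*=\sQ_t(B+{\bf y}),\qquad a=(t,{\bf y}). \label{cov}
\eeq
It is {\it jointly measurable at the times} $t_1,\dots,t_n$ if the $\sQ_{t_j}$ are the marginals of one POVM on $(\R^3)^n$. No covariance is required of this joint POVM.

A {\it trajectory observable} is a POVM $\sT$ on the Borel sets of the space of continuous curves $\gamma:\R\to\R^3$, regarded as world lines, such that $U(a)\sT(\Delta)U(a)^*=\sT(\Delta+a)$. The curves need not be straight or causal.

\begin{theorem}
For a unitary representation of the Poincar\'e group with positive energy the following are equivalent.

(a) Some position observable is jointly measurable at every finite set of times.

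(b) There is a trajectory observable.

(c) There is a Poincar\'e covariant trajectory observable concentrated on timelike straight lines.

(d) The spectrum of $P\cdot P$ is purely absolutely continuous.

\noindent The implication from (a) to (d) holds for every unitary representation of the translations alone.
\end{theorem}

Clearly (c) implies (b). To get (a) from (b), take $\sQ(B)=\sT(\gamma(0)\in B)$. The main step is that (a) implies (d), and it is proved in Appendix A. It does not follow from Toller's theorem, because a trajectory need not single out any event. The step from (d) to (c) is essentially the construction of \cite{drs,cas}. We give it in the form that we need below.

On $\mathcal K=L^2(\Hy\times\R^4;\cS)$ let
\beq
(\tilde U(a,A)\Psi)(u,P)=e^{ia\cdot P}D(\Theta(A,u))\,\Psi(A^{-1}u,A^{-1}P). \label{big}
\eeq
Fourier transformation with the kernel $(2\pi)^{-2}e^{-iP\cdot x}$ gives a function of $(u,x)$, on which $\tilde U$ acts by moving the point $(u,x)$ and rotating the value. Let $\sE(\Delta)$ multiply this function by $1$ if the line (\ref{line}) belongs to $\Delta$, and by $0$ otherwise. Then $\sE$ is a Poincar\'e covariant projection valued measure on timelike lines. Any isometry $W$ into $\mathcal K$ that intertwines $U$ with $\tilde U$ gives an observable $W^*\sE W$ of the kind required in (c).

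To build such isometries we use the rotation
\[
R(u,w)=L_u^{-1}L_wL_{L_w^{-1}u}\in SU(2),\qquad u,w\in\Hy .
\]
It is the identity when $u$ is at rest. Since $\Theta L_v\Theta^{-1}=L_{\Theta v}$ for every rotation $\Theta$, it satisfies
\beq
R(u,w)\,\Theta(A,w)=\Theta(A,u)\,R(A^{-1}u,A^{-1}w). \label{inter}
\eeq
If (d) holds, the decomposition by mass and spin \cite{wigner,mackey} embeds the representation in $L^2(V_+,d^4P;\cS)$ for a suitable $D$, with the Wigner action $D(\Theta(A,\hat P))$, where $\hat P=P/\sqrt{P\cdot P}$. Choose a function $g$ with $\int_\Hy|g(u\cdot w)|^2du=1$; the integral does not depend on $w\in\Hy$. Then
\[
(W\psi)(u,P)=g(u\cdot\hat P)\,D(R(u,\hat P))\,\psi(P)
\]
is an isometry, and it intertwines by (\ref{inter}). This proves (c).

Thus {\it a particle of sharp mass has no trajectories, however unsharply its position is measured}. In particular, the causal position observables known for such particles (see \cite{cas,cdm}) are not the marginals of any POVM on world lines. With at least one graviton, on the other hand, $P\cdot P=m^2+2p\cdot K+K\cdot K$ has a positive derivative under a common rescaling of the graviton momenta. Its spectrum is then absolutely continuous, and trajectories exist.

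With two gravitons the classical brackets can be realized exactly.

\begin{theorem}
For each $\lambda>0$ there are a dense Poincar\'e invariant domain $\mathcal D\subset\cH_2$ and symmetric operators $\cQ^i(t)$, $\Pi^\mu$ mapping $\mathcal D$ into itself, with $\Pi$ given by (\ref{map}), such that for all $t$ and $s$
\beq
[\cQ^i(t),\cQ^j(s)]=[\cQ^i(t),\Pi^\mu]=[\Pi^\mu,\Pi^\nu]=0, \label{comm}
\eeq
\beq
[\cQ^i(t),P^j]=i\delta^{ij},\qquad \dot{\bs\cQ}(t)=i[P^0,\bs\cQ(t)]=\bs\Pi/\Pi^0. \label{motion}
\eeq
There is a Poincar\'e covariant trajectory observable $\sT_\lambda$ on timelike lines that is their joint distribution. That is, in every state in $\mathcal D$, each polynomial in the $\cQ^i(t)$ and $\Pi^\mu$ has the same mean as the corresponding polynomial in $\gamma^i(t)$ and $mu^\mu$ has under $\sT_\lambda$.
\end{theorem}

Let $j$ be the Jacobian of $\Phi^{-1}$ with respect to the invariant measures. It is Lorentz invariant. Define
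\beq
(W\psi)(u,P)=j^{1/2}\,D(R(u,\hat K))\,\psi(p,K),\qquad (p,K)=\Phi^{-1}(u,P), \label{W}
\eeq
for $P\in V_m$, and $W\psi=0$ elsewhere. By Section 3, $W$ is unitary from $\cH_2$ {\it onto} the subspace $L^2(\Hy\times V_m;\cS)$ of $\mathcal K$. By (\ref{inter}) it intertwines (\ref{rep}) with (\ref{big}). Put $\sT_\lambda=W^*\sE W$.

Let $\cS_0$ be the span of the finite dimensional invariant subspaces of $\cS$, and let $W\mathcal D$ be the algebraic tensor product $C_c^\infty(\Hy\times V_m)\otimes\cS_0$. This domain is dense and invariant. On it the coordinates of the line act as
\beq
\bs\gamma(t)=i\Big(\frac{\partial}{\partial{\bf P}}+{\bf v}\frac{\partial}{\partial P^0}\Big)+{\bf v}t \label{Qop}
\eeq
and as multiplication by $u$. These operators preserve $W\mathcal D$, since differentiation does not enlarge supports. Define $\bs\cQ(t)=W^*\bs\gamma(t)W$ and $\Pi=W^*muW$. Because ${\bf v}$ depends on $u$ alone, (\ref{comm}) and (\ref{motion}) can be read off from (\ref{Qop}). Because $W\mathcal D$ is preserved, the projection $WW^*$ drops out of every product of these operators, which gives the statement about means. Theorem 2 is proved.

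The operators $\cQ^i(t)$ are symmetric, like the momentum on a half line, and $\sT_\lambda$ is not projection valued. Appendix B shows that no trajectory observable on timelike lines can be projection valued when the energy is positive. The negative energies of \cite{tc,ph} occur here only in the auxiliary space $\mathcal K$, outside the range of $W$.

Commutation alone would not justify calling these the trajectories of the {\it particle}. We therefore look at the non-relativistic limit $m\to\infty$ at fixed $\lambda$. Describe the radiation by
\[
\bs\eta=\lambda{\bf K}/\kappa,\qquad e=K^0/\omega,\qquad \omega=\lambda\sqrt{\lambda/m},
\]
and absorb the square roots of the densities into the wave functions. Then $\cH_2=L^2(d^3p\,d^3\eta\,de;\cS)$ for every $m$.

\begin{theorem}
Let the particle have any normalized wave function $\phi({\bf p})$, and let the radiation be in a normalized product state $b(\bs\eta)\alpha(e)s$ with $s\in\cS$. As $m\to\infty$, the probability density of $(\bs\cQ(0),\bs\Pi)$ under $\sT_\lambda$ converges in $L^1(\R^6)$ to
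\beq
\rho({\bf z},\bs\Pi)=\frac1{(2\pi)^3}\Big|\int e^{i{\bf p}\cdot{\bf z}}\,\phi({\bf p})\,b(\bs\Pi-{\bf p})\,d^3p\Big|^2. \label{husimi}
\eeq
\end{theorem}

To prove this, take $\lambda=1$ and put $\epsilon=m^{-1/2}=\omega$. On $\Hy\times\R^4$ use the coordinates $({\bf P},\bs\Pi,e')$ with $e'=(u\cdot P-m)/\epsilon$, again absorbing the density. The operator (\ref{Qop}) at $t=0$ differentiates at fixed $u$ and $u\cdot P$, so in these coordinates it is $i\partial/\partial{\bf P}$. The required density is therefore obtained from $W\psi$ by Fourier transforming in ${\bf P}$, taking the squared norm and integrating over $e'$. This operation is continuous from $L^2$ to $L^1$.

On compact sets, and together with their first derivatives,
\[
p^0=m+O(\epsilon^2),\qquad K=\epsilon e\,\hat K/\hat K^0,\qquad u^0=1+O(\epsilon^4),
\]
and (\ref{map}) gives
\[
{\bf P}={\bf p}+O(\epsilon),\qquad \bs\Pi={\bf p}+\bs\eta+O(\epsilon),\qquad e'=e+O(\epsilon).
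\]
Also $R(u,\hat K)\to1$ pointwise. Hence for continuous $\Psi$ of compact support, $W^*\Psi$ converges pointwise to $\Psi({\bf p},{\bf p}+\bs\eta,e)$. It is bounded in norm, so it also converges weakly. It follows that $W\psi$ converges weakly to
\[
\phi({\bf P})\,b(\bs\Pi-{\bf P})\,\alpha(e')\,s,
\]
with $\alpha$ extended by zero to negative $e'$. All these vectors have norm one, so the convergence is strong. This proves (\ref{husimi}).

Eqn.~(\ref{husimi}) is the joint distribution of ${\bf q}+\bs\xi$ and ${\bf p}+\bs\eta$, where ${\bf q}=i\partial/\partial{\bf p}$ is the position of the particle and $\bs\xi=-i\partial/\partial\bs\eta$. For a real centred Gaussian $b$ it is the Husimi function of $\phi$. The added noise then has $\Delta\xi^i\Delta\eta^i=1/2$ for each $i$, the least allowed in an unbiased joint measurement \cite{ak}. The energy of the radiation is of order $\omega$ and tends to zero.

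In entangled states the trajectory can be much sharper than (\ref{husimi}) permits. To say how sharp, define the {\it width} $d(\gamma)$ of a curve as the least proper radius of a tube that contains the whole curve and whose axis is a timelike straight line through the origin. Put $d=\infty$ if there is no such tube. For a timelike straight line, $d$ is its distance from the origin. By translation covariance the choice of origin is immaterial.

\begin{theorem}
Let a unitary representation of the translations have its spectrum in $P^0\ge\sqrt{m^2+{\bf P}^2}$, where $m\ge0$. For every trajectory observable and every state of finite mean energy,
\beq
\langle d^2\rangle\ \ge\ \frac{\pi^2}{\bar M^2-m^2},\qquad \bar M^2=\langle P\rangle\cdot\langle P\rangle. \label{bound}
\eeq
The constant is sharp. For every $M_0>m>0$ there are states in $\mathcal D$ for which, under $\sT_\lambda$,
\[
\bar M\to M_0,\qquad \langle d^2\rangle\to\frac{\pi^2}{M_0^2-m^2},\qquad \langle\bs\Pi^2\rangle\to0 .
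\]
\end{theorem}

The inequality is proved in Appendix B. For sharpness, write $P=L_u(\mu,{\bf k})$ and $x=L_u(\tau,\bs\zeta)$. Then $d=|\bs\zeta|$ and $\bs\zeta=i\partial/\partial{\bf k}$. Since $W$ is onto, we may choose
\[
W\psi=f_1(u)f_2(\mu)f_3({\bf k})\,s,\qquad s\in\cS_0,
\]
with normalized smooth factors of compact support. Let the support of $f_1$ shrink to the rest vector, and that of $f_2$ shrink to $M_0$ from above. Let $f_3$ be radial and supported in the open ball of radius $\sqrt{M_0^2-m^2}$, and let it tend in $H^1$ to the Dirichlet ground state of that ball. These states lie in $\mathcal D$. They have $\langle P\rangle=\langle\mu\rangle\langle u\rangle$ and $\langle d^2\rangle=\int|\nabla f_3|^2$, and the three limits follow.

In these states $\Delta\cQ\,\Delta\Pi\to0$ at bounded energy. Moreover $|\bs\gamma(t)|\le d+|{\bf v}||t|$, so the position does not spread appreciably during any time fixed in advance. This should be compared with the Salecker-Wigner limit $\sqrt{t/m}$ for the centre of mass \cite{sw}, recently extended to composite clocks \cite{mcr}. The bound (\ref{bound}) concerns other observables and contains no time. Setting $m=0$ in it shows that {\it no trajectory of any system of positive energy has a root mean square width below half the Compton wavelength $2\pi/\bar M$}.

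These trajectories differ from those of Bohm \cite{bohm}. Their probabilities are expectation values of positive operators, as the probabilities of a measurement must be. A Bohmian law on paths that is covariant under translations can have this property only if the mass spectrum is absolutely continuous, by Theorem 1.

\section{Concluding Remarks}

The proposal of \cite{ghose}, that the gravitational field lets a particle have commuting position and momentum, holds in a stronger form once the potentials are replaced by the four-velocity and mass dipole of the radiation. The commutators vanish at all times, there is a covariant joint distribution, and the energy is positive. The radiation is indispensable, by Theorem 1, and Theorem 4 gives the exact amount of energy that a prescribed width requires.

The necessity of an absolutely continuous mass spectrum and the bound (\ref{bound}) use only the translations and their spectrum. They therefore hold in any quantization of asymptotically flat general relativity with unitary translations and positive energy, with all nonlinearities included. This covers infrared sectors in which Lorentz transformations are not implemented, as happens in electrodynamics \cite{buchholz}.

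The explicit construction has a narrower scope. It is made in the Fock representation of the incoming radiation, and we have not extended it to infrared sectors. The observables are global, and we have not described an apparatus that measures them. Contrary to the suggestion of \cite{ghose}, the mechanism is not peculiar to gravity, since photons also have the form (\ref{rep}).

\section{Appendix A}

We prove that (a) implies (d) in Theorem 1. Let $\psi$ be a unit vector, let $B\subset\R^3$ be a ball of volume $|B|$, and put $\chi=\sQ(B)\psi$. Let $f\ge0$ be a Schwartz function on $\R^4$, and write
\[
f(P)=\int F(b)\,e^{ib\cdot P}d^4b,\qquad \ell(t)=\sup_{\bf y}|F(t,{\bf y})| .
\]
The function $\ell$ is even, continuous and rapidly decreasing. We first show that
\beq
\langle\chi,f(P)\chi\rangle\le|B|\int\ell(t)\,dt. \label{key}
\eeq

Fix $\delta>0$ and give $G=\delta\mathbb Z\times\R^3$ the measure $da=\delta\sum_t d^3y$. Let $\Lambda=G\cap[-n,n]^4$. Only finitely many times occur in $\Lambda$, so (a) gives a joint POVM for them. By Naimark's theorem this POVM is the compression of a projection valued measure. We obtain an isometry $J$ into a larger Hilbert space, and mutually commuting projection valued measures $E_t$ there, with $J^*E_tJ=\sQ_t$. For $a=(t,{\bf y})\in\Lambda$ put
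\[
E_a=E_t(B+{\bf y}),\qquad \psi_a=JU(a)\psi,\qquad w_a=E_a\psi_a .
\]
By (\ref{cov}), $J^*w_a=U(a)\chi$.

For a bounded measurable family of vectors $h_a$ define
\begin{align*}
I[h]&=\int_\Lambda\!\int_\Lambda F(a-a')\langle h_{a'},h_a\rangle\,da\,da'\\
&=\int\frac{d^4P}{(2\pi)^4}\,f(P)\,\Big\|\int_\Lambda e^{-ia\cdot P}h_a\,da\Big\|^2 .
\end{align*}
The second form shows that $I[J^*w]\le I[w]$. Since $E_a$ and $E_{a'}$ commute, their product is a projection, and
\beq
|\langle w_{a'},w_a\rangle|=|\langle E_aE_{a'}\psi_{a'},E_aE_{a'}\psi_a\rangle|
\le\tfrac12\|E_aw_{a'}\|^2+\tfrac12\|E_{a'}w_a\|^2 . \label{cs}
\eeq
By Fubini's theorem $\int\|E_t(B+{\bf y})w\|^2d^3y=|B|\,\|w\|^2$ for every vector $w$. Bound $|F(a-a')|$ by $\ell(t-t')$. Then integrate the first term of (\ref{cs}) over $a$ and the second over $a'$, using $\|w_a\|\le1$. This gives
\[
I[w]\le|\Lambda|\,|B|\ \delta\sum_{t\in\delta\mathbb Z}\ell(t).
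\]
On the other hand
\[
\frac{I[J^*w]}{|\Lambda|}=\int_G F(b)\,\langle\chi,U(b)\chi\rangle\,\frac{|\Lambda\cap(\Lambda+b)|}{|\Lambda|}\,db .
\]
Let $n\to\infty$. The last factor tends to one, and dominated convergence applies. Then let $\delta\to0$. Both sides are Riemann sums in $t$ of continuous, rapidly decreasing functions, and we obtain (\ref{key}).

Now take $f(P)=e^{-|P|^2}h(P\cdot P)$, where $|P|$ is the Euclidean norm and $0\le h\in C_c^\infty(\R)$. Write $h(s)=\int\hat h(\tau)e^{i\tau s}d\tau$. Then $F=\int\hat h(\tau)F_\tau\,d\tau$, where $F_\tau$ corresponds to the Gaussian $e^{-|P|^2+i\tau P\cdot P}$. Four one-dimensional Gaussian integrals give
\[
|F_\tau(b)|=\frac{1}{(4\pi)^2(1+\tau^2)}\exp\Big(-\frac{|b|^2}{4(1+\tau^2)}\Big),
\]
and so
\[
\int\sup_{\bf y}|F_\tau(t,{\bf y})|\,dt=\frac1{(4\pi)^{3/2}\sqrt{1+\tau^2}} .
\]
This is square integrable in $\tau$. Let $\nu$ be the spectral measure of $P\cdot P$ in the vector $e^{-|P|^2/2}\chi$. From (\ref{key}), the Cauchy-Schwarz inequality and Plancherel's theorem,
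\beq
\int h\,d\nu\le\frac{|B|}{\sqrt2\,(4\pi)^{3/2}}\,\|h\|_{L^2}.
\eeq
Letting $h$ increase to the indicator of an open set $O$, we find that $\nu(O)$ is at most a constant times $|O|^{1/2}$. Thus $\nu$ is absolutely continuous. The operator $e^{-|P|^2/2}$ is injective and commutes with $P\cdot P$, so $\chi$ lies in the absolutely continuous subspace. That subspace is closed, and $\sQ(B)\psi\to\psi$ as $B$ increases to $\R^3$. Hence it contains every $\psi$, which is (d).

\section{Appendix B}

We prove (\ref{bound}), beginning with an inequality for the unit ball in $\R^3$. {\it Let $\phi$ be a normalized function of class $H_0^1$ on the ball, with values in a Hilbert space, and let ${\bf b}=\int{\bf k}\,\|\phi\|^2d^3k$. Then}
\beq
\int\|\nabla\phi\|^2d^3k\ \ge\ \frac{\pi^2}{1-{\bf b}^2}. \label{ball}
\eeq
The appearance of a Dirichlet eigenvalue is analogous to that in the $\pi$-corrected Heisenberg limit \cite{gorecki}, and the use of M\"obius maps to exploit a centre of mass goes back to Hersch \cite{hersch}.

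For $|{\bf a}|<1$ there is a M\"obius map $\Xi$ of the ball onto itself with conformal factor
\[
\Omega({\bf k})=\frac{1-{\bf a}^2}{1-2{\bf a}\cdot{\bf k}+{\bf a}^2{\bf k}^2}.
\]
In three dimensions Kelvin's transformation law reads $\Delta(\Omega^{1/2}g\circ\Xi)=\Omega^{5/2}(\Delta g)\circ\Xi$. Take $g=\sin(\pi|{\bf k}|)/|{\bf k}|$. Then $g_{\bf a}=\Omega^{1/2}g\circ\Xi$ is positive in the open ball and satisfies $-\Delta g_{\bf a}=\pi^2\Omega^2g_{\bf a}$. For smooth $\phi$ of compact support, integration by parts gives
\[
\int\big(\|\nabla\phi\|^2-\pi^2\Omega^2\|\phi\|^2\big)=\int g_{\bf a}^2\,\|\nabla(\phi/g_{\bf a})\|^2\ge0,
\]
and by density the left side is non-negative on all of $H_0^1$. By Jensen's inequality and ${\bf k}^2\le1$,
\[
\int\Omega^2\|\phi\|^2\ge\Big(\frac{1-{\bf a}^2}{1-2{\bf a}\cdot{\bf b}+{\bf a}^2}\Big)^2 .
\]
For ${\bf a}={\bf b}/(1+\sqrt{1-{\bf b}^2})$ the right side equals $1/(1-{\bf b}^2)$. This proves (\ref{ball}).

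Next we reduce general curves to straight lines. It suffices to treat a vector state $\psi$ with $\langle d^2\rangle<\infty$, since a mixed state can be purified with an auxiliary space on which the translations act trivially. The set $\Gamma_0$ of curves with $d<\infty$ is translation invariant, so $\sT(\Gamma_0)$ commutes with $U$. Its eigenspace of eigenvalue one is invariant and contains $\psi$. We compress $\sT$ to this subspace, and may thus assume that $\sT(\Gamma_0)=1$.

For $\gamma\in\Gamma_0$ the direction $u$ of the tube is fixed by ${\bf u}/u^0=\lim_{t\to\infty}\gamma(t)/t$. The spatial parts of the vectors $L_u^{-1}(t,\gamma(t))$ form a bounded set in $\R^3$, and $d(\gamma)$ is the supremum of their lengths. Let $\bs\zeta$ be the centre of the smallest closed ball containing this set. It lies in the closed convex hull of the set, so $|\bs\zeta|\le d(\gamma)$. It is a Borel function of $\gamma$, being the limit of the corresponding centres for $|t|\le n$. A translation by $a$ leaves $u$ unchanged and adds the spatial part of $L_u^{-1}a$ to $\bs\zeta$. The image of $\sT$ is therefore a translation covariant POVM for $(u,\bs\zeta)$, and it is enough to bound $\langle\bs\zeta^2\rangle$.

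We use the covariant form of Naimark's theorem \cite{cattaneo}. It states that a POVM covariant under a continuous action of a second countable locally compact group is the compression, by an intertwining isometry, of a covariant projection valued measure. In the enlarged space $u$ and $\bs\zeta$ are commuting self-adjoint operators, and $u$ commutes with the generator $P$ of the translations. Decompose the space over the values of $u$ and write $P=L_u(\mu,{\bf k})$. Covariance says that $\mu$ commutes with $\bs\zeta$, and that $\bs\zeta$ and ${\bf k}$ obey the Weyl relations.

By the Stone-von Neumann theorem, followed by a decomposition over $\mu$, the state is then described by a probability measure $\sigma$ on the pairs $(u,\mu)$ and by normalized vector valued functions $\phi_{u,\mu}({\bf k})$, on which $\bs\zeta=i\nabla_{\bf k}$. In the enlarged space ${\bf k}$ ranges over all of $\R^3$, so the spectrum of $P$ there contains spacelike vectors. A projection valued observable on timelike lines would be its own enlargement, and it is therefore incompatible with positive energy, as stated in Section 4.

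The physical state, however, satisfies the spectrum condition. Hence for almost all $(u,\mu)$ we have $\mu>m$, and $\phi_{u,\mu}$ vanishes outside the ball of radius $\sqrt{\mu^2-m^2}$. Since
\[
\langle\bs\zeta^2\rangle=\int d\sigma\int\|\nabla\phi_{u,\mu}\|^2d^3k<\infty,
\]
almost every $\phi_{u,\mu}$ lies in $H^1(\R^3)$, and so in $H_0^1$ of that ball. Let ${\bf b}$ be the mean of ${\bf k}$ in $\phi_{u,\mu}$. The mean four-momentum in this component is $\bar P_{u,\mu}=L_u(\mu,{\bf b})$, whose mass is $M_{u,\mu}=\sqrt{\mu^2-{\bf b}^2}>m$. Rescaling (\ref{ball}) gives
\beq
\int\|\nabla\phi_{u,\mu}\|^2d^3k\ge\frac{\pi^2}{\mu^2-m^2-{\bf b}^2}=\frac{\pi^2}{M_{u,\mu}^2-m^2}. \label{fibre}
\eeq
The vector $\langle P\rangle=\int\bar P_{u,\mu}\,d\sigma$ is future timelike. With $n=\langle P\rangle/\bar M$, the reversed Schwarz inequality gives
\[
\bar M=\int n\cdot\bar P_{u,\mu}\,d\sigma\ge\int M_{u,\mu}\,d\sigma .
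\]
The function $s\mapsto\pi^2/(s^2-m^2)$ is convex and decreasing for $s>m$. Integrating (\ref{fibre}) and applying Jensen's inequality, we conclude that
\[
\langle d^2\rangle\ge\langle\bs\zeta^2\rangle\ge\frac{\pi^2}{\bar M^2-m^2}.
\]

\end{document}
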